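\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact degree anti-Ramsey numbers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree anti-Ramsey number $AR_d(H)$ is the least maximum degree of a graph all of whose proper edge colourings contain a rainbow copy of $H$. Vizing's Theorem gives $AR_d(H)\ge e(H)-1$. We prove that equality holds for every graph with $m$ edges and maximum degree at most $c\log m/\log\log m$, where $c>0$ is an absolute constant and $m$ is large. The degree condition is best possible up to a factor of order $\log\log m$. In particular, $AR_d(C_k)=k-1$ for all large $k$, which settles a problem of Gilboa and Hefetz for long cycles. The main tool is a structure theorem, which shows that a single abelian group governs the exchange of colours in any nearly optimal colouring of a nearly complete graph.
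\end{abstract}

\section{Introduction}

An edge coloured graph is \emph{rainbow} if no colour is repeated on it. We say that $G$ \emph{forces} $H$ if $G$ contains a rainbow copy of $H$ under each of its proper edge colourings. Alon~\cite{Alon} defined the \emph{degree anti-Ramsey number} $AR_d(H)$ as the least maximum degree of a graph which forces $H$. By Vizing's Theorem~\cite{Vizing}, a graph of maximum degree at most $e(H)-2$ can be properly coloured with fewer than $e(H)$ colours. Hence
\begin{equation}\label{eq:lower}
AR_d(H)\ge e(H)-1 .
\end{equation}

Gilboa and Hefetz~\cite{GH} showed that equality holds for all forests other than stars and the matching with two edges. For cycles they proved $AR_d(C_k)\le 2k+4$ and $AR_d(C_4)=4$. They asked for the value of $AR_d(C_k)$, and for a description of the graphs, especially the connected ones, which attain~\eqref{eq:lower}.

Most other work concerns complete host graphs, that is, the least $n=AR(H)$ for which $K_n$ forces $H$; see~\cite{Babai,ALR,AJMP}. Alon, Pokrovskiy and Sudakov~\cite{APS} found a rainbow cycle of length $n-o(n)$ in every properly coloured $K_n$. Bowtell, Montgomery, M\"uyesser and Pokrovskiy~\cite{BMMP} recently improved this to $n-O(1)$ in their proof of Andersen's conjecture for large $n$. The rainbow blow-up lemma of Ehard, Glock and Joos~\cite{EGJ} implies that $AR_d(H)=(1+o(1))e(H)$ for connected graphs of bounded degree.

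We determine the exact value, and we allow the degree to grow.

\begin{theorem}\label{thm:main}
There are constants $c_0>0$ and $m_0$ such that every graph $H$ with $m\ge m_0$ edges and maximum degree at most $c_0\log m/\log\log m$ satisfies
$$AR_d(H)=m-1 .$$
\end{theorem}

\begin{corollary}
$AR_d(C_k)=k-1$ for every sufficiently large $k$. More generally, for every $\Delta$, all but finitely many connected graphs of maximum degree at most $\Delta$ attain~\eqref{eq:lower}.
\end{corollary}

One host graph works for all connected $H$ at once.

\begin{theorem}\label{thm:host}
There is a constant $c_1>0$ such that, for every sufficiently large $m$, some graph with maximum degree $m-1$ and $(1+o(1))m$ vertices forces every connected graph with $m$ edges and maximum degree at most $c_1\log m/\log\log m$.
\end{theorem}

Our last result shows that the degree condition cannot be relaxed by much. It adapts Alon's lower bound for cliques~\cite{Alon}.

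\begin{proposition}\label{prop:lower}
There is a constant $c_2>0$ such that every connected graph $H$ with $m\ge2$ edges satisfies $AR_d(H)\ge c_2m^2/(v(H)\log m)$. In particular, \eqref{eq:lower} is strict for every connected regular graph of degree at least $(2/c_2)\log m$.
\end{proposition}

The host in Theorem~\ref{thm:host} has proper colourings with only $m$ colours, and then the copy of $H$ must use every colour. Such problems have algebraic obstructions, as was observed by Maamoun and Meyniel~\cite{MM}. For instance, let $r\ge3$ and colour each edge $xy$ of the complete graph on $\Z_2^r$ by $x+y$. The colours of a cycle sum to zero, and so do all the colours together. Thus no rainbow cycle omits exactly two colours, and $AR(C_k)\ge k+4$ for $k=2^r-3$.

Our proof has three parts. We show that such sums are the only obstruction to exchanging one small set of colours for another (Proposition~\ref{prop:structure}). We choose a host in which no obstruction can hold exactly. Finally, we combine the resulting exchanges with a version of R\"odl's nibble~\cite{Rodl}.

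Several ideas come from earlier work. Colour switchers, approximate algebraic structure and a device for adding up leftover colours appear in Montgomery's work on the Ryser--Brualdi--Stein conjecture~\cite{Mont23}. Absorbers for sets of a prescribed sum were used by M\"uyesser and Pokrovskiy~\cite{MP}. Eberhard, Manners and Mrazovi\'c~\cite{EMM} measured the absence of algebraic structure in a Latin square by a spectral gap. We also use Montgomery's absorbing template~\cite{Mont19}.

\subsection{Notation}
Logarithms are natural. We write $N(X)$ for the common neighbourhood of $X$ in the host graph, so $N(\emptyset)$ is the whole vertex set. \emph{Whp} means with probability $1-o(1)$.

If Theorem~\ref{thm:host} failed for the hosts constructed below, there would be a sequence of counterexamples $H$ with $m\to\infty$ and with maximum degree $\Delta=o(\log m/\log\log m)$. In Sections~\ref{sec:host}--\ref{sec:sparse} we therefore work with such a sequence of connected graphs. Put
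$$\lambda=\log m,\qquad D=m-1 .$$
Let $n$ be the least odd integer which is at least $D/(1-\lambda^{-100})$, and put $p=D/n$ and $\eta=1-p$. Then $\eta=(1+o(1))\lambda^{-100}$ and $\Delta=o(\lambda)$. We often use the estimate
$$\eta^{-O(\Delta)}=n^{o(1)} .$$

Section~\ref{sec:host} constructs the host, and Section~\ref{sec:nibble} gives an approximate embedding lemma. Section~\ref{sec:exchange} contains the structure theorem. Theorems~\ref{thm:main} and~\ref{thm:host} are proved in Section~\ref{sec:sparse}, and Proposition~\ref{prop:lower} in Section~\ref{sec:dense}. Section~\ref{sec:open} lists some remaining questions.

\section{The host graph}\label{sec:host}

\begin{lem}\label{lem:host}
There is a graph $G$ on $n$ vertices with the following properties.
\begin{description}
\item[(G1)] All degrees equal $D$, except that one may equal $D-1$.
\item[(G2)] $|N(X)|=p^{|X|}n\pm n^{0.6}$ for every set $X$ of at most $\lambda$ vertices.
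\item[(G3)] If $n/4\le|X|\le3n/4$ and $I$ is an interval of length $n^{0.1}$, then fewer than $200n/\lambda$ vertices $w$ satisfy $|N(w)\cap X|\in I$.
\end{description}
\end{lem}

Since $n$ is odd, (G1) implies that $G$ has no proper colouring with $D$ colours. Let $\bar e(w,x)$ be $1$ if $wx$ is not an edge (in particular if $w=x$), and $0$ otherwise. Let $f:V(G)\to[-1,1]$, and let $x_1,\dots,x_j$ be a bounded number of independent uniform vertices. Expanding the square and using (G2) for $|X|\le2$ gives
\begin{equation}\label{eq:mix}
\E\Big(\sum_w f(w)\Big(\prod_{i=1}^j\bar e(w,x_i)-\eta^j\Big)\Big)^2=O(n^{1.6}) .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Take a random Cayley graph of $\Z_n$, in which each pair $\{a,-a\}$ is chosen with probability $p$. By McDiarmid's inequality, whp it satisfies (G2) with error $n^{0.55}$. Changing $O(n^{0.55})$ pairs gives a regular graph $G_0$, whose degree is the even member of $\{D,D+1\}$ and which satisfies (G2) with error $n^{0.56}$.

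A quadruple $(w,x,w',x')$ of distinct vertices is \emph{alternating} if $wx,w'x'$ are edges and $xw',x'w$ are not. \emph{Flipping} it exchanges these edges and non-edges, and preserves all degrees. Select each alternating quadruple independently with probability $n^{-2.5}$. Whp every vertex lies in $O(n^{0.5})$ selected quadruples, and at most $n^{1.1}$ selected quadruples share two vertices with another one. Discard the latter.

Fix $X$ as in (G3) and a set $Y$ of $\lceil200n/\lambda\rceil$ vertices. A quadruple is \emph{useful} for $w\in Y$ if it starts with $w$, its other entries lie outside $Y$, and exactly one of $x,x'$ lies in $X$. By~\eqref{eq:mix} for $G_0$, all but $n^{0.7}$ vertices are \emph{typical}, meaning that they have at least $\eta n/2$ non-neighbours outside $Y$. A typical $w\in Y$ has at least $(\eta n/2)(n/5)(\eta n/3)$ useful quadruples: choose $x'$, then a typical $x$, and then $w'$. The probability that fewer than $2n^{0.49}$ of them are selected is at most $\exp(-n^{0.49})$, independently for different $w$. By a union bound we can fix the selection so that, for all $X$ and $Y$, at least half of the vertices of $Y$ have at least $n^{0.49}$ useful quadruples after the discarding.

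Now flip each remaining quadruple independently with probability $1/2$. Fix $X$ and $Y$, and condition on the flips which are not useful. A useful flip changes $|N(w)\cap X|$ by one and affects no other vertex of $Y$. So all the numbers $|N(w)\cap X|$ with $w\in Y$ lie in a given interval of length $2n^{0.1}$ with probability at most $(n^{-0.1})^{|Y|/2}\le e^{-9n}$. A union bound gives (G3) with room to spare, and (G2) still holds.

If $D$ is odd, finally delete a matching covering all vertices but one, which exists by Dirac's Theorem, and an edge at the uncovered vertex.
\end{proof}

From now on we fix $G$ and a proper edge colouring $c$ of $G$. Its vertices and colours are called \emph{resources}.

\section{Approximate rainbow embeddings}\label{sec:nibble}

It is convenient to introduce a symbol $*$ and to put $c(w*)=w$ for every vertex $w$. For a set $X$ of at most $\Delta$ vertices and $w\in N(X)$, the \emph{footprint} of $w$ over $X$ is
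$$\fp(w,X)=\{c(wx):x\in X\cup\{*\}\}.$$
It is the set of resources spent by joining $w$ to $X$. For fixed $X$, each resource lies in at most $\Delta$ footprints. Given $x\in X\cup\{*\}$ and a resource $y$, at most one vertex $w$ has $c(wx)=y$. If it exists and lies in $N(X)$, put $S_{X,x}(y)=\fp(w,X)\setminus\{y\}$.

A \emph{palette} is a set $\cF$ of resources together with two \emph{densities} $a,b\in[\eta^{O(1)},1]$. A set $S$ of $i$ colours and $j$ vertices has \emph{weight} $\wt(S)=a^{-i}b^{-j}$ if $S\subseteq\cF$, and weight $0$ otherwise. A \emph{test} is a list of at most $n$ sets, each of at most $2\Delta+2$ resources, such that each resource lies in at most $2\Delta+2$ of them. Its weight is the sum of the weights of its members. The following $n^{O(\Delta)}$ tests are called \emph{standard}.
\begin{itemize}
\item For each $X$, the list of footprints over $X$.
\item For all $(X,x)$ and $(X',x')$, the three lists $(S(y))$, $(S'(y))$ and $(S(y)\cup S'(y))$. Here $S=S_{X,x}$ and $S'=S_{X',x'}$, and $y$ ranges over the resources for which $S(y)$ and $S'(y)$ are defined and disjoint.
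\end{itemize}
A palette is \emph{regular} if the weight of each standard test is within $n^{0.6}$ of its length. Suppose that colours and vertices are put into $\cF$ independently, with probabilities $a$ and $b$. By McDiarmid's inequality, any given test has weight within $n^{0.6}$ of its length with probability at least $1-\exp(-n^{0.1})$. So a random palette is regular whp.

A set $Z$ of resources is \emph{$\zeta$-light} if, for every $X$, the footprints over $X$ which meet $Z$ have total weight at most $\zeta n$.

A random partial injection $\psi:V(H)\to V(G)$ is \emph{spread} if, for some $K=n^{o(1)}$, any $j$ given vertices have $j$ given images with probability at most $(K/n)^j$. If we extend a spread map by a map which is spread conditionally on the past, the result is spread. When a random procedure stops early, we keep the part of the map built so far.

Fix a constant $k$. A \emph{pattern} is a pair $(v,B)$, where $B$ is a non-empty set of at most $k$ embedded vertices, $v$ is $*$ or an embedded vertex outside $B$, and all these vertices have a common neighbour in $H$. Put $\psi(*)=*$ and define
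$$g_{v,B}(y)=\prod_{v'\in B}\bar e(w,\psi(v'))-\eta^{|B|}$$
if some vertex $w$ has $c(w\psi(v))=y$. Otherwise put $g_{v,B}(y)=0$.

\begin{lem}\label{lem:spread}
A spread map $\psi$ whp has the following properties.
\begin{description}
\item[(S1)] For any distinct colours $\alpha,\alpha'$, at most $n^{1/2}$ pairs $(v,v')$ with a common neighbour in $H$ admit a vertex $w$ with $c(w\psi(v))=\alpha$ and $c(w\psi(v'))=\alpha'$.
\item[(S2)] $\sum|\langle g_{v,B},g_{v',B'}\rangle|\le n^{2.85}$, where the sum is over all pairs of patterns.
\end{description}
\end{lem}

\begin{proof}
In (S1), $\psi(v)$ determines $\psi(v')$. So the expected number of families of $j$ disjoint such pairs is at most $(\Delta^2K^2)^j/j!$. Take $j=\lceil n^{0.4}\rceil$ and a union bound over $\alpha,\alpha'$, noting that each pair meets $O(\Delta^2)$ others.

There are $n^{1+o(1)}$ possible patterns, and each shares a vertex with $n^{o(1)}$ others. Such pairs contribute $n^{2+o(1)}$ to (S2). For two disjoint patterns and independent uniform images, \eqref{eq:mix} bounds the expected absolute inner product by $O(n^{0.8})$. For $\psi$ the expectation is at most $K^{2k+2}$ times larger. Markov's inequality gives (S2).
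\end{proof}

\begin{lem}\label{lem:nibble}
Let $\eta^{O(1)}\le\zeta\le10^{-3}$, and let $\cF$ be a regular palette with densities $a,b$. Suppose that a random procedure has embedded part of $H$, and has produced a set $U$ of unembedded vertices and a $\zeta$-light set $Z$, such that
\begin{description}
\item[(i)] the images of the embedded neighbours of $U$ are given by a spread map $\psi$;
\item[(ii)] $|U|\le(1-20\zeta)bn$, and at most $(1-20\zeta)aD$ edges of $H$ lie inside $U$ or join $U$ to embedded vertices.
\end{description}
Then a random procedure whp extends the embedding to $U$, so that the new vertices and the colours of the new edges are distinct elements of $\cF\setminus Z$. The extension of $\psi$ is spread.
\end{lem}

\begin{proof}
Call a footprint \emph{allowed} if it avoids $Z$. We track the standard tests and, for each $X$, the list of allowed footprints over $X$. First move each resource of $\cF$ into a \emph{reserve} with probability $\zeta$. Multiply the densities by $\zeta$ for the reserve and by $1-\zeta$ for the rest. Whp the weight of every tracked test changes by at most $n^{0.6}$ in both palettes. So the reserve contains $n^{1-o(1)}$ allowed footprints over every $X$.

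Partition $U$ into $J=\lceil n^{0.05}\rceil+\Delta+1$ independent sets of size at most $n^{0.95}$, and embed one set in each round. We stop if $\psi$ violates (S1) or (S2), if the weight of a tracked test has changed by more than $n^{0.7}$, or if more than $n^{0.96}$ vertices have used the reserve.

\emph{One round.} Let $U'$ be the current set, and let $a',b'$ be the current densities. For $u\in U'$ let $X_u$ be the image of its embedded neighbours, and put $e'=\sum_{u\in U'}|X_u|$ and $\iota=\zeta/J$. Define
$$\kappa(y)=(1+8\zeta)\frac{e'}{a'D}+\iota\quad\text{for colours},\qquad \kappa(y)=(1+8\zeta)\frac{|U'|}{b'n}+\iota\quad\text{for vertices}.$$
Each $u\in U'$ independently proposes a uniformly random allowed footprint over $X_u$ from the current palette. Let $\ell(y)$ be the expected number of proposals containing $y$, and call $y$ \emph{overloaded} if $\ell(y)>\kappa(y)$.

Accept a proposal if it contains no overloaded resource and meets no other proposal. The vertices whose proposals are rejected choose, one at a time, a uniformly random unused allowed footprint from the reserve. Until we stop, they have $n^{1-o(1)}$ choices.

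Now delete from the palette all proposed resources which are not overloaded. Delete further resources by independent coins, so that every $y$ in the palette is deleted with probability exactly $\kappa(y)$. Multiply the densities by the corresponding values of $1-\kappa$. By (ii), the densities always remain at least $\zeta a$ and $\zeta b$. Hence $\kappa\le n^{-0.05+o(1)}$.

Each choice has conditional probability at most $n^{-1+o(1)}$, so $\psi$ remains spread. By Lemma~\ref{lem:spread}, whp (S1) and (S2) never fail. It remains to consider the other two reasons for stopping.

\emph{The tests.} By (S1) and since $c$ is proper,
\begin{equation}\label{eq:codeg}
\text{any two resources lie in a common footprint over $X_u$ for at most $n^{1/2+o(1)}$ vertices $u$.}
\end{equation}
Each $u$ proposes a given resource with probability at most $n^{-1+o(1)}$. It follows that a set $S$ of $O(\Delta)$ resources of the palette survives the round with probability
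$$(1\pm n^{-1/2+o(1)})\prod_{y\in S}(1-\kappa(y)).$$
So the expected weight of a test differs from its present weight by at most $n^{1/2+o(1)}$. The new weight depends on $n^{1+o(1)}$ independent choices, each with effect $n^{o(1)}$. By McDiarmid's inequality, whp every tracked test changes by at most $n^{0.6}$ in every round. The total change is less than $n^{0.7}$.

\emph{The rejected proposals.} The allowed footprints over $X_u$ have weight at least $(1-2\zeta)p^{|X_u|}n$. Let $I_{u,x}(y)$ be the indicator that $S_{X_u,x}(y)$ is defined. Then
$$\ell(y)\le\frac{(1+3\zeta)\wt(\{y\})}{n}\sum_{u\in U'}\ \sum_{x\in X_u\cup\{*\}}p^{-|X_u|}\big(f_{u,x}(y)+I_{u,x}(y)\big),$$
where $f_{u,x}(y)=I_{u,x}(y)\big(\wt(S_{X_u,x}(y))-1\big)$.

Consider $\langle f_{u,x},f_{u',x'}\rangle$. The resources $y$ for which the two sets are disjoint contribute $O(n^{0.7})$, by the three corresponding standard tests. By~\eqref{eq:codeg}, the other resources contribute at most $|U'|n^{3/2+o(1)}$ in absolute value over all pairs together. Hence
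$$\Big\|\sum_{u,x}p^{-|X_u|}f_{u,x}\Big\|_2^2\le n^{2.7}.$$

Choose an even constant $k$ with $(\Delta\eta)^{k+1}\le\zeta/2$. If $c(wx)=y$, then $I_{u,x}(y)$ is the product of $1-\bar e(w,x')$ over $x'\in X_u\setminus\{x\}$. Write $x=\psi(v)$. Bonferroni's inequalities give
$$I_{u,x}(y)\le(1+\zeta)p^{|X_u\setminus\{x\}|}+\sum_{B}(-1)^{|B|}g_{v,B}(y),$$
where $\psi(B)$ ranges over the non-empty subsets of $X_u\setminus\{x\}$ of size at most $k$. Only $x=*$ matters when $y$ is a vertex, and only $x\ne*$ when $y$ is a colour. Each pattern occurs for at most $\Delta$ vertices $u$. Using (S2) we obtain
$$\ell(y)\le\kappa(y)-\iota+\err(y),\qquad\text{where}\qquad\sum_y\err(y)^2\le n^{0.85+o(1)} .$$

An overloaded $y$ has $\err(y)>\iota$, and so $\ell(y)\le n^{0.05+o(1)}\err(y)^2$. Thus the expected number of proposals containing an overloaded resource is at most $n^{0.9+o(1)}$. The expected number of other rejected proposals is at most $|U'|(\Delta+1)\max\kappa\le n^{0.9+o(1)}$. Over all rounds we expect at most $n^{0.95+o(1)}$ rejections, and Markov's inequality completes the proof.
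\end{proof}

\section{Exchanging colours}\label{sec:exchange}

Fix an integer $d$ with $2\le d\le\Delta$. A vertex set $V_L$ and a colour set $C_L$ determine the subgraph $L$ consisting of the edges inside $V_L$ with colours in $C_L$. We call $L$ \emph{near-Latin} if $|V_L|$, $|C_L|$, every degree, and the number of vertices covered by each colour are all $(1\pm O(\eta))n$. This property survives the deletion of $O(\eta n)$ resources. We make only a bounded number of such deletions, so the implied constants are absolute.

\subsection{The group of a near-Latin graph}

A \emph{label} is an ordered pair $\pi=(w,w')$ of distinct vertices of $L$. A \emph{$\pi$-cherry} from a colour $\alpha$ to a colour $\alpha'$ is a path $wxw'$ in $L$ with $c(wx)=\alpha$ and $c(xw')=\alpha'$. Its \emph{centre} is $x$. The $\pi$-cherries define an injection on all but $O(\eta n)$ colours, which we extend to a permutation $\sigma_\pi$ of $C_L$. Any two distinct colours are joined by $(1-O(\eta))n$ cherries. These have distinct labels, and each vertex lies in at most three of them.

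We regard cherries as arcs between colours. Let $\Gamma(L)$ be the free $\Z_d$-module on the labels, modulo the sums of labels along closed walks. Let $\delta(\pi)\in\Gamma(L)$ be the image of $\pi$. Fix a colour $o$, and let $\varphi(\alpha)$ be the image of the sum of labels along any walk from $o$ to $\alpha$. Then
\begin{equation}\label{eq:phi}
\varphi(\alpha')-\varphi(\alpha)=\delta(\pi)\quad\text{for every $\pi$-cherry from $\alpha$ to $\alpha'$.}
\end{equation}
For a set or a tuple of colours, $\varphi$ denotes the sum of their values.

\begin{lem}\label{lem:group}
Let $L$ be near-Latin and let $\Gamma=\Gamma(L)$.
\begin{description}
\item[(a)] The value of a uniform colour is within total variation distance $O(\eta)$ of uniform on $\Gamma$. In particular $|\Gamma|\le2n$. Every non-zero element of $\Gamma$ is of the form $\delta(\pi)$.
\item[(b)] Outside any set of $n/100$ colours, every non-zero $\gamma\in\Gamma$ is the difference of the values of two colours, and every $\gamma$ is the sum of the values of three distinct colours.
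\item[(c)] If $L'$ is obtained from $L$ by deleting $O(\eta n)$ resources, then the natural homomorphism $\Gamma(L')\to\Gamma(L)$ is onto.
\end{description}
\end{lem}

\begin{proof}
Let $\mu$ be the distribution in (a), and let $E$ be the set of differences of elements of its support. Then $E$ consists of $0$ and the elements $\delta(\pi)$. By~\eqref{eq:phi}, translation by an element of $E$ moves $\mu$ by $O(\eta)$. So translation by a sum of two such elements moves $\mu$ by less than $1$, and this sum lies in $E$. Hence $E=\Gamma$, and averaging over all translations gives (a).

For the differences in (b), use the cherries of a label with $\delta(\pi)=\gamma$. For the sums, choose two colours uniformly, and a third uniformly among those with the required value. By (a), the third exists with probability $1-O(\eta)$, and each pair of the three is within $O(\eta)$ of uniform. Part (c) follows from (b).
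\end{proof}

A \emph{loop} is a closed walk consisting of two or three vertex-disjoint cherries. We also use this word for the sum of its labels.

\begin{lem}\label{lem:short}
If a sum $z$ of $O(\lambda^2)$ labels vanishes in $\Gamma(L)$, then $z$ is congruent modulo $d$ to a signed sum of $O(\lambda^4)$ loops.
\end{lem}

\begin{proof}
The labels of two cherries with the same ends differ by the difference of two loops, as we see by adding a disjoint cherry in the opposite direction. So a closed walk of length two or three is a signed sum of $O(1)$ loops. By triangulation, a closed walk of length $k$ is a signed sum of $O(k)$ loops.

For every set $U$ of colours, some label has at least $|U||C_L\setminus U|/(2n)$ cherries leaving $U$. Starting from $U=\{o\}$ and iterating, we find a set $B$ of $O(\lambda)$ labels such that every colour can be reached from $o$ by a walk of length $O(\lambda)$ with labels in $B$. For each label $\pi$, choose a $\pi$-cherry and take such walks to its two ends. This gives $\Psi(\pi)\in\Z_d^B$ such that $\pi-\Psi(\pi)$ is a signed sum of $O(\lambda)$ loops. Extend $\Psi$ linearly.

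Now $z-\Psi(z)$ is a signed sum of $O(\lambda^3)$ loops. Moreover, $\Psi(z)$ lies in the subgroup of $\Z_d^B$ generated by the images of loops. At most $|B|\log_2d$ of these images generate this subgroup. Each is needed fewer than $d$ times, and each is a signed sum of $O(\lambda)$ loops.
\end{proof}

The following lemma is the reason for property (G3).

\begin{lem}\label{lem:trivial}
Suppose that $L$ is near-Latin, that $|C_L|\le D+n^{0.08}$, and that at least $n/2$ vertices have degree at least $D-n^{0.08}$ in $L$. Then $\Gamma(L)$ is trivial.
\end{lem}

\begin{proof}
Otherwise there is a surjection $\chi:\Gamma(L)\to\Z_r$ for some prime $r\le d$. Any three vertices have a common neighbour, so $\delta(w,w')+\delta(w',w'')=\delta(w,w'')$ by~\eqref{eq:phi}, where we put $\delta(w,w)=0$. Fix $w_0$ and let $f(w)=\chi(\delta(w_0,w))$. By~\eqref{eq:phi} again, there is a function $g$ such that
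$$\chi(\varphi(c(wx)))=f(w)+g(x)\quad\text{for all edges $wx$ of $L$.}$$
Lemma~\ref{lem:group}(a), applied to the colours at $w_0$, shows that $g$ is nearly equidistributed. Choose $J\subseteq\Z_r$ of size $\lfloor r/2\rfloor$, and put $X=g^{-1}(J)$. Then $n/4\le|X|\le3n/4$.

If $w$ has degree at least $D-n^{0.08}$ in $L$, then $|N(w)\cap X|$ is within $3n^{0.08}$ of the number of $\alpha\in C_L$ with $\chi(\varphi(\alpha))\in f(w)+J$. At least $n/(2r)>200n/\lambda$ such vertices have the same value of $f$. This contradicts (G3).
\end{proof}

\subsection{The structure theorem}

A \emph{switch} consists of a label $(w,w')$ and a clique $x_1,\dots,x_d$ in $L$ which is joined to both $w$ and $w'$. Let $P$ and $Q$ be disjoint sets of colours. An \emph{exchanger} from $P$ to $Q$ is a collection of vertex-disjoint switches such that, for some set $I$ of colours disjoint from $P\cup Q$,
\begin{itemize}
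\item the edges $wx_i$ have distinct colours, which form $P\cup I$;
\item the edges $w'x_i$ have distinct colours, which form $Q\cup I$;
\item the edges $x_ix_j$ have distinct colours outside $P\cup Q\cup I$.
\end{itemize}
Its \emph{interior} consists of all its resources other than $P\cup Q$. By~\eqref{eq:phi}, an exchanger can exist only if $\varphi(P)=\varphi(Q)$.

We call $L$ \emph{$s$-flexible} if this condition is robustly sufficient, in the following sense. Let $P,Q\subseteq C_L$ be disjoint, with $|P|=|Q|\le\lambda^3$ and $\varphi(P)=\varphi(Q)$, and let $Z$ be a set of at most $s$ resources. Then there is an exchanger from $P$ to $Q$ whose interior avoids $Z$ and has size at most $1/\eta$.

\begin{proposition}\label{prop:structure}
Let $L_0$ be near-Latin and let $1\le s\le\eta^2n$. There is a set $F$ of at most $s/\eta$ resources such that $L=L_0-F$ is $s$-flexible. If $\Gamma(L)$ is trivial, then $F=\emptyset$.
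\end{proposition}

\begin{proof}
Put $s'=s/(2\lambda\eta)$. Among the sets $F$ with $|F|\le s/\eta$ and $|F|\le s'\log_2|\Gamma(L_0-F)|$, choose one which maximizes $|\Gamma(L_0-F)|$. Put $L=L_0-F$ and $\Gamma=\Gamma(L)$. By Lemma~\ref{lem:group}(a,c) and maximality,
\begin{equation}\label{eq:stable}
\Gamma(L-F')\to\Gamma\text{ is an isomorphism whenever }|F'|\le s'.
\end{equation}
Indeed, otherwise the order of the group at least doubles, and $F\cup F'$ is a better choice. We will obtain the exchanger from a closed trajectory of a rapidly mixing random walk.

\medskip\noindent\emph{Moves.}
Take $T=3d^2$ \emph{tokens}, arranged in three separate $d\times d$ grids. A set of tokens is \emph{admissible} if it meets each row and each column at most once. A \emph{state} assigns a colour to each token, so the state space is $\Omega=C_L^T$. The fibres of $\varphi:\Omega\to\Gamma$ are called \emph{classes}. By Lemma~\ref{lem:group}(a), each class has at least $|\Omega|/(2|\Gamma|)$ elements.

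The \emph{instruction} $\sigma_\pi^S$ applies $\sigma_\pi$ to the colour of every token in $S$. It is \emph{valid} at a state if all these tokens move along $\pi$-cherries. A \emph{shuffle} performs one instruction on each row and then one on each column, with independent uniform labels. A \emph{core} is a list of instructions of one of three kinds:
\begin{itemize}
\item the empty list, which has no resources;
\item one instruction on an admissible $d$-set, whose resources are the two vertices of its label;
\item the labels of a loop, applied in turn to an admissible $(d-1)$-set, whose resources are the vertices and colours of the loop.
\end{itemize}
A core has at most $12$ resources. Its \emph{move} consists of a shuffle and then the instructions of the core, each followed by a new shuffle. The move is a random permutation $g$ of $\Omega$.

If all instructions are valid, then the class of the state does not change, by~\eqref{eq:phi}. So for each outcome $g$ we may fix a class-preserving permutation $\hat g$ which agrees with $g$ on all states from which the whole move is valid.

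Follow a move backwards from any given state. Each random instruction is valid with probability $1-O(d\eta)$. After a valid shuffle, each token has any given colour with probability $O(1/n)$, so the same holds for the instructions of the core. Thus every state is the image of a valid trajectory with probability $1-O(T\eta)$. Consequently, for every function $\xi$ from $\Omega$ to a Euclidean space, with $\ell_2$ norm $1$,
\begin{equation}\label{eq:hat}
\E\|\xi\circ g-\xi\circ\hat g\|^2=O(T\eta).
\end{equation}
Call such a unit vector $\xi$ \emph{balanced} if it sums to zero on every class. Put $\varepsilon=\lambda^{-15}$.

\begin{claim}\label{cl:gap}
For every balanced $\xi$ and every set $F'$ of at most $s'$ resources, some core which avoids $F'$ satisfies $\E\|\xi\circ\hat g-\xi\|^2\ge\varepsilon^2$.
\end{claim}

\begin{proof}
Suppose not. Put $L'=L-F'$, and let $\nu(g)=\|\xi\circ g-\xi\|$ for permutations $g$ of $\Omega$. Then $\nu(gg')\le\nu(g)+\nu(g')$ and $\nu(g^{-1})=\nu(g)$. By~\eqref{eq:hat}, $\E\nu(g)^2\le3\varepsilon^2$ for every core which avoids $F'$.

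A \emph{word} is a product of \emph{letters} $\sigma_\pi^{\{i\}}$, where $\pi$ is a label of $L'$. Its \emph{content} is the multiset of these labels. We have two kinds of \emph{basic} words, each of length $O(T)$ and with $\nu\le6\varepsilon$.
\begin{itemize}
\item The words $\sigma_\pi^S$, where $S$ is an admissible $d$-set. Here we use the core $\sigma_\pi^S$, and the empty core for the two shuffles around it.
\item For each loop of $L'$, a word whose content is congruent modulo $d$ to minus that loop. Here we take a suitable outcome of its move. Its random labels all belong to $L'$ with probability $1-O(T\eta)$.
\end{itemize}

For any tokens $i\ne j$ there is a set $S$ such that $S\cup\{i\}$ and $S\cup\{j\}$ are admissible $d$-sets: use the diagonal of a grid containing neither token. It follows that
$$\|\xi\circ\sigma_\pi^{\{i\}}-\xi\circ\sigma_\pi^{\{j\}}\|\le12\varepsilon .$$
Letters on different tokens commute. So we may view a word $g$ as $T$ stacks of labels, with the letter applied last on top. Moving a top letter to another stack changes $\xi\circ g$ by at most $12\varepsilon$. With at least three stacks, $k$ letters can be rearranged arbitrarily by $O(k^2)$ such operations. Hence two words of length $k$ with the same content satisfy $|\nu(g)-\nu(g')|=O(k^2\varepsilon)$.

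Let $g$ be a word of length at most $T+1$ whose content vanishes in $\Gamma$. By~\eqref{eq:stable} and Lemma~\ref{lem:short} for $L'$, its content is congruent modulo $d$ to that of a product $g'$ of $O(\lambda^5)$ basic words. Multiply $g$ and $g'$ by basic words of the first kind to make their contents equal. The resulting words have length $O(\lambda^7)$. Therefore
\begin{equation}\label{eq:small}
\nu(g)=O(\lambda^{14}\varepsilon)=o(1).
\end{equation}

Now apply an independent uniform label of $L'$ to each token, and let $\gamma$ be the sum of the $\delta$-values of these labels. If $\gamma\ne0$, also apply to the first token a label of $L'$ with value $-\gamma$, fixed in advance for each $\gamma$. The resulting random word $g$ always satisfies~\eqref{eq:small}. So its transition matrix $M$, which is doubly stochastic, satisfies $\langle\xi,M\xi\rangle=1-o(1)$.

Start from a state $\omega$. Up to an error $O(T\eta)$ in total variation, the first $T$ letters lead to a uniform state $\omega'$, and $\gamma=\varphi(\omega')-\varphi(\omega)$. Hence any two rows of $M$ from the same class differ by $O(T\eta)$ in $\ell_1$. Let $\bar M$ be obtained by averaging the rows within each class. Then $\langle\xi,\bar M\xi\rangle=0$, because $\xi$ is balanced. The matrix $M-\bar M$ has absolute row sums $O(T\eta)$ and absolute column sums at most $2$. By Schur's test its norm is $o(1)$, which is a contradiction.
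\end{proof}

\noindent\emph{Mixing.}
Consider the distributions on cores under which each resource belongs to the core with probability at most $12/s'$. For any balanced $\xi$, repeated use of Claim~\ref{cl:gap} gives at least $s'/12$ cores with pairwise disjoint resources, where the empty core may be repeated. Their average is such a distribution, and it satisfies $\E\|\xi\circ\hat g-\xi\|^2\ge\varepsilon^2$.

This expectation is linear in the distribution and in the Gram matrix of $\xi$. Both range over compact convex sets. By the minimax theorem, a single distribution works for all balanced $\xi$.

A \emph{step} does nothing with probability $1/2$. Otherwise it draws a core from this distribution and applies $\hat g$. Its transition operator $\mathcal P$ preserves the space of functions with zero sum on each class, and for balanced $\xi$,
$$\|\mathcal P\xi\|^2\le\E\|(\xi+\xi\circ\hat g)/2\|^2\le1-\varepsilon^2/4 .$$
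Put $t=\lceil100T\lambda/\varepsilon^2\rceil=O(\lambda^{33})$. Then
\begin{equation}\label{eq:mixed}
\mathcal P^t(\omega,\omega')=(1\pm\tfrac12)/|\Omega'|\quad\text{for all $\omega,\omega'$ in the same class $\Omega'$.}
\end{equation}

\medskip\noindent\emph{Closed trajectories.}
Let $P$, $Q$ and $Z$ be as in the definition of flexibility. Match $P$ to $Q$, and join the matched pairs by vertex-disjoint cherries whose vertices avoid $Z$. The \emph{opening} is a special core, which applies their labels in turn to an admissible $(d-1)$-set. Its resources are their vertices and $P\cup Q$. Its valid moves preserve classes because $\varphi(P)=\varphi(Q)$, so we may define $\hat g$ for it as before.

Arrange the opening move and $3t$ independent steps in a cycle. Divide these steps into three consecutive \emph{windows} of length $t$. By~\eqref{eq:mixed}, the expected number of closed trajectories is at least $|\Gamma|/2$.

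Consider a trajectory along all or part of this cycle. Each valid instruction comes with $d$ cherries which have its label. They are the cherries traversed by the tokens and, in a loop or in the opening, the fixed cherry which supplied the label. The \emph{entries} of the trajectory are the resources of its cores and the following \emph{random entries}:
\begin{itemize}
\item the vertices of the random labels;
\item for each instruction and each token it moves, the centre of the cherry traversed and the new colour;
\item for each instruction, the colours of the edges between its $d$ centres.
\end{itemize}
There are at most $n_1=O(\lambda^{36})$ entries. The trajectory is \emph{clean} if all instructions are valid, the centres of each instruction form a clique in $L$, the entries are distinct, and those outside $P\cup Q$ avoid $Z$.

In a clean closed trajectory each instruction is a switch. The tokens and the loops follow closed walks, while the opening cherries lead from $P$ to $Q$. So these switches form the required exchanger.

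\begin{claim}\label{cl:clean}
Remove one window, and run the rest of the cycle from a uniform state. Then whp the trajectory is clean.
\end{claim}

\begin{proof}
The probability that a drawn core meets $Z$ or another core is $O(n_1(s+n_1)/s')=o(1)$. Condition on the cores. We may let the tokens follow the permutations $\sigma_\pi$, since this changes nothing before the first invalid instruction.

Given all labels, the colours of the tokens at any one time are independent and uniform. So each instruction is invalid, or fails to give a clique, with probability $O(d^2\eta)$. Also, each random entry takes any given value with probability $O(1/n)$. It remains to show that two random entries are defined and equal with probability $O(1/n)$.

Each random entry belongs to a set of zero, one or two tokens. Given the labels and the other tokens, it is an injective partial function of the colour of any one of its tokens. The assertion is clear for two vertices of labels. If the two entries belong to different sets of tokens, expose everything except the initial colour of a token which lies in just one of the sets.

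Suppose that both entries belong to the pair $\{i,j\}$. Rows and columns alternate, core instructions act on admissible sets, and any two core instructions are separated by a shuffle. So between the two instructions there is a random instruction which moves $i$ but not $j$. Expose its label last. When this instruction is valid, it gives $i$ any given colour with probability $O(1/n)$, and it affects neither $j$ nor the earlier entry.

Finally, suppose that both entries belong to the single token $i$. The same argument applies if a random instruction moving $i$ lies strictly between theirs. Otherwise they come from the same instruction, or from consecutive instructions moving $i$, at least one of which is random. If they are centres, expose last the first vertex of the later label if that label is random, and the second vertex of the earlier label otherwise. If they are colours and come from different instructions of which the later is random, expose its label last. In the remaining case they are the colours of different edges at the centre used by $i$ in one core instruction, and so they differ.
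\end{proof}

A failure of cleanness involves at most two moves, so it is still visible after one of the three windows is removed. For a given window, \eqref{eq:mixed} shows that it closes up a given trajectory with probability at most $3|\Gamma|/|\Omega|$. By Claim~\ref{cl:clean}, the expected number of closed trajectories which are not clean is therefore $o(|\Gamma|)$. Hence a clean closed trajectory exists.
\end{proof}

\section{Degree anti-Ramsey numbers of sparse graphs}\label{sec:sparse}

Let $Q_1,\dots,Q_k$ be sets of colours. A \emph{socket} for them is a family of disjoint $d$-cliques in $G$, together with $k$ \emph{settings}. Each setting extends the cliques to disjoint copies of $K_{d+1}$, by adding an \emph{apex} to each. In setting $i$, the union of these copies must be rainbow with colour set $Q_i\cup I$, where $I$ does not depend on $i$ and avoids all the sets $Q_j$. The \emph{interior} consists of $I$ and the vertices of all settings.

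\begin{lem}\label{lem:socket}
Let $L$ be near-Latin and $s$-flexible, where $\eta^{-3}\le s\le\eta^2n$. Let $k\le\lambda^2$, and let $Q_1,\dots,Q_k\subseteq C_L$ have the same size $t\le\lambda^2$ and the same value of $\varphi$. Then $L$ contains a socket for them whose interior has size at most $\eta^{-2}$ and avoids any given set of $s/2$ resources.
\end{lem}

\begin{proof}
All choices below avoid the given set, the sets $Q_i$ and the earlier choices. Let $t'$ be the least multiple of $d$ which is at least $t+3$. Greedily choose $t'/d$ cliques of size $d$, and $k$ apexes for each, so that all the edges involved have distinct colours. Let $P_i$ be the set of colours joining the $i$th apexes to their cliques. By~\eqref{eq:phi}, $\varphi(P_i)$ does not depend on $i$.

By Lemma~\ref{lem:group}(b), there is a set $Y$ of $t'-t$ colours with $\varphi(Y)=\varphi(P_1)-\varphi(Q_1)$. Choose exchangers from $P_i$ to $Q_i\cup Y$ with disjoint interiors. In setting $i$, use the $i$th apexes, the vertices $w'$ in the $i$th exchanger, and the vertices $w$ in the other exchangers. This uses $Q_i$, $Y$, every $P_j$, and a fixed set of further colours.
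\end{proof}

We will use the following result of Montgomery.

\begin{lem}[{\cite[Lemma 10.7]{Mont19}}]\label{lem:template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with parts $X$ and $Y\cup Y'$, where $|X|=3h$ and $|Y|=|Y'|=2h$, such that $X$ has a perfect matching to $Y\cup Y''$ for every $h$-subset $Y''$ of $Y'$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:host}]
At least $m/\Delta$ vertices of $H$ have degree at least $2$. So for some $d\ge2$ we can choose at least $m/\Delta^8\ge\eta n$ vertices of degree $d$ at pairwise distance at least $6$. Call them \emph{sites}. Fix an edge at each site, called its \emph{slot}. The \emph{ball} of a site consists of the vertices within distance $2$ of it.

Call a colour \emph{large} if it has at least $\eta^3n$ edges, and \emph{small} otherwise. Let $q$ be the number of large colours, and let $\tau$ be the average degree of the graph of small colours. By (G1), $q\ge D-\tau-1$.

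Put each colour into a set $A$ with probability $a=\eta^7$. Put each vertex into one of $W_0,W_2,W_3$ with probability $\eta/10$ each, and otherwise into $W_1$. All choices are independent. By the inequalities of Chernoff and McDiarmid, we may assume the following.
\begin{itemize}
\item The palettes $\cF_1=A^c\cup W_1$ and $\cF_2=A\cup W_2$ are regular, with their natural densities, and $|W_i|\le\eta n$ for $i\ne1$.
\item Each vertex meets at most $2an$ edges with colours in $A$. The number $q_A$ of large colours in $A$ is $aq\pm n^{0.6}$.
\item Each large colour has at least $\eta^5n/200$ edges inside $W_0$.
\item There are $a\eta^2\tau n/200\pm n^{1.7}$ edges inside $W_0$ with small colours in $A$.
\end{itemize}

Suppose that we have $z\le\eta^6n$ unused large colours, and a set of at least $\max\{2z,n^{1-o(1)}\}$ slots. We \emph{place} the colours as follows. For each colour in turn, map a uniformly random unused slot to a uniformly random oriented edge of that colour inside $W_0$ with unused ends. We will always have used only $O(\eta^6n)$ vertices of $W_0$, so there are $n^{1-o(1)}$ choices for the edge. The resulting map is spread. Indeed, at each turn a given slot is mapped to a given edge with probability at most $n^{-2+o(1)}$. Prescribing both ends of a slot determines the turn, while prescribing one end leaves at most $n$ turns.

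Put $\beta=\eta^{20}$. We distinguish between two cases.

\medskip\noindent\textbf{Case 1: $q\ge D+\beta n$ or $\tau\ge\beta n$.}
We embed $z=\lceil aD+\eta^{30}n\rceil$ slots inside $W_0$ by a spread map, with distinct colours from $A$. If $q\ge D+\beta n$, then $q_A\ge z$, and we place $z$ large colours.

Otherwise, first map $\min\{z,\lceil2a\tau\rceil\}$ slots, one at a time, to uniformly random oriented edges inside $W_0$ with unused ends and unused small colours from $A$. Each choice rules out at most $\eta^3n+4an$ edges. So at least $a\eta^2\tau n/300=n^{2-o(1)}$ choices always remain, and this map is spread. Since $q_A+2a\tau\ge z$, we can complete the task by placing large colours.

At most $(1-a)D-\eta^{30}n+1$ edges of $H$ remain, and $v(H)\le D+2$. Lemma~\ref{lem:nibble}, with $\cF_1$, $Z=\emptyset$ and $\zeta=\eta^{31}$, completes a rainbow copy of $H$.

\medskip\noindent\textbf{Case 2: $q<D+\beta n$ and $\tau<\beta n$.}

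\smallskip\noindent\emph{Finding enough colours.}
Call a vertex a \emph{hub} if it meets at least $\eta^3n$ edges of small colours. The number $n_0$ of hubs is at most $\tau/\eta^3\le\eta^{17}n$. Let $\tau'$ be the average degree of the graph of small colours on the other $n'=n-n_0$ vertices. There each edge shares a vertex or a colour with at most $3\eta^3n$ edges, so this graph has a rainbow matching of size $\lceil2\tau'\rceil$. Greedily add one edge of a small colour at each hub. We obtain a rainbow matching $M$ of small colours, of size $n_0+\lceil2\tau'\rceil\le2\eta^{17}n$.

Summing the degrees of the vertices which are not hubs gives $Dn'-1\le qn'+\tau'n'+n_0D$. Since $D/n'\le1-\eta/2$, the \emph{surplus} $\varsigma=q+|M|-m$ satisfies
$$\varsigma\ge\tau'+\eta n_0/2-1/n'-1 .$$
If there is a small colour, then $n_0\ge1$ or $\tau'\ge2/n'$, so the integer $\varsigma$ is non-negative. If there is none, then $\varsigma\ge0$ because $G$ is not $D$-edge-colourable.

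Call the colouring \emph{tight} if $\varsigma\le\lambda^2$. As $\tau\le\tau'+2n_0$, in a tight colouring $\tau$, $|q-D|$ and $|M|$ are all at most $n^{o(1)}$.

Obtain $L_1$ from $G$ by deleting the hubs, the small colours, and the large colours which miss more than $\eta n$ vertices. There are at most $(q-D+\tau+1)/\eta$ colours of the last kind, and $L_1$ is near-Latin.

If the colouring is tight, apply Proposition~\ref{prop:structure} to $L_1$ with $s=n^{0.05}$. The resulting graph satisfies the hypotheses of Lemma~\ref{lem:trivial}, so nothing was deleted. Thus
\begin{equation}\label{eq:tight}
\text{if the colouring is tight, then $L_1$ is $n^{0.05}$-flexible and $\Gamma(L_1)$ is trivial.}
\end{equation}

Whether or not the colouring is tight, apply Proposition~\ref{prop:structure} to $L_1-(A\cup W_0\cup W_2\cup W_3)$ with $s=\eta^{10}n$. This gives an $\eta^{10}n$-flexible graph $L$. From now on $\Gamma$ and $\varphi$ refer to $L$.

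\smallskip\noindent\emph{The absorber.}
Choose non-zero generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$, where $0\le r\le\log_2(2n)$. A \emph{register of type $j$} consists of $d-1$ disjoint pairs $(y_i,y_i')$ of colours of $L$, with $\varphi(y_i')-\varphi(y_i)=\gamma_j$. Lemma~\ref{lem:group}(b) supplies the registers we need. For $0\le k<d$, put
$$S(k)=\{y_1',\dots,y_k',y_{k+1},\dots,y_{d-1}\},$$
and let $\bar S(k)$ be the other half of the register. Up to constants, $\varphi(S(k))=k\gamma_j$ and $\varphi(\bar S(k))=-k\gamma_j$. All registers and all socket interiors below are chosen disjoint from each other and from the resources of $M$.

First choose an \emph{output register} of each type. If the colouring is tight, use~\eqref{eq:tight} and Lemma~\ref{lem:socket} to find in $L_1$, for each output register, a \emph{terminal socket} for its sets $\bar S(0),\dots,\bar S(d-1)$. Let $Z_0$ be the set of the $n^{o(1)}$ resources chosen in this paragraph.

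Next, put each colour into a set $R$ independently with probability $\rho=\eta^{14}$. We may assume that the palette $\cF_3=R\cup W_3$ is regular, and that each vertex meets at most $2\rho n$ edges with colours in $R$. Let $R^*$ be $(R\cap C_L)\setminus Z_0$, with one colour removed if necessary, so that $|R^*|=2h$ is even. We may assume that $2h=(1+o(1))\rho n$.

The rest of the absorber is built in $L$, and its new resources avoid $R$. Take the graph of Lemma~\ref{lem:template}. Identify $Y'$ with $R^*$, and $Y$ with $2h$ new colours. Give each $x\in X$ one new register of each type. For each neighbour $\alpha$ of $x$, choose $k_1,\dots,k_r$ with $\varphi(\alpha)+\sum_jk_j\gamma_j=0$, and form the set
$$\{\alpha\}\cup S_{x,1}(k_1)\cup\dots\cup S_{x,r}(k_r).$$
For fixed $x$, these sets have equal sizes and equal values. Build a socket for them.

An \emph{adder} for two input registers and one result register, all of the same type, is a socket for the $d^2$ sets
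$$\bar S'(k')\cup\bar S''(k'')\cup S(k'+k''\bmod d).$$
These also have equal sizes and equal values. For each type, combine the $3h$ registers by a chain of $3h-1$ adders. The result of each adder but the last is a new register, which is an input of the next adder. The result of the last is the output register. Altogether we use at most $\eta^{11}n$ resources, so Lemma~\ref{lem:socket} applies throughout.

Given any $h$-subset $R'$ of $R^*$, set the sockets of $X$ according to a perfect matching to $Y\cup R'$. Then set the adders in order, and finally the terminal sockets if there are any. This uses every colour of $Y\cup R'$ exactly once, and no other colour of $R^*$. It also uses every colour of every register exactly once, except that half of each output register is left over when the colouring is not tight.

Assign each clique of each socket to its own site. Map the neighbours of the site to the clique. The site itself will be mapped to the apex. Let $E_0$ be the set of edges of $H$ inside these closed neighbourhoods. Let $C_0$ consist of $Y$, the register colours, and the interior colours which appear on $E_0$. For every $R'$ we have a rainbow embedding of $E_0$ with colours in $C_0\cup R'$, and only the images of the sites depend on $R'$. Since $r(d-1)\le\lambda^2$, we have in both the tight and the non-tight case
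$$|C_0|+h\le|E_0|+\varsigma .$$

Map the slots of $|M|$ further sites to $M$. Call a large colour \emph{available} if it lies outside $C_0$ and has not been used. Regard the edges of $E_0$ as embedded. The last inequality says that
\begin{equation}\label{eq:count}
\#\{\text{available colours}\}\ \ge\ \#\{\text{edges of $H$ not yet embedded}\}+h .
\end{equation}
This remains true as further edges are embedded. It now suffices to embed the remaining edges with distinct new colours outside $C_0$, using at most $h$ colours of $R^*$ and no interior vertex of a socket.

\smallskip\noindent\emph{Completing the embedding.}
First embed the remaining vertices in the balls of the sites used so far. Map each in turn to a uniformly random vertex of $W_1$ whose footprint avoids $A$, $R$ and all resources chosen earlier. There are always at least $n/2$ choices, so this map is spread. All later vertices have their embedded neighbours in the spread part of the embedding.

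Let $U_2$ and $U_3$ be unions of balls of two disjoint sets of unused sites. Let $e_i$ be the number of edges meeting $U_i$. A ball meets at most $2\Delta^3$ edges, so we can arrange that
$$e_2=aD+\eta^9n\pm2\Delta^3,\qquad e_3=h+\eta^{16}n\pm2\Delta^3 .$$
Then $|U_i|\le2e_i$, and $U_i$ contains at least $e_i/(2\Delta^3)$ slots. Put
$$z_3=e_3-h=(1+o(1))\eta^{16}n,\qquad z_2=e_2+z_3-q_A=(1+o(1))\eta^9n .$$
We apply Lemma~\ref{lem:nibble} three times. Each application succeeds whp.

\begin{description}
\item[Phase 1.] Embed all remaining vertices outside $U_2\cup U_3$, using $\cF_1$ and $\zeta=\eta^{10}$. Let $Z$ consist of $R$ and all resources chosen so far. There are at most $\Delta^4\eta^{11}n$ of the latter, and footprints have weight at most $2$, so $Z$ is $\zeta$-light. Condition (ii) holds since at most $D+2$ vertices and at most $m-e_2$ edges are involved.

\item[Phase 2.] By~\eqref{eq:count}, at least $e_2+e_3+h-q_A-2h=z_2$ available colours lie outside $A\cup R^*$. Place $z_2$ of them on slots in $U_2$. Embed the rest of $U_2$ using $\cF_2$ and $\zeta=\eta^{10}$. The number of edges involved is
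$$e_2-z_2=q_A-z_3\le(1-20\zeta)aD .$$
Let $Z$ consist of $Z_0$ and the resources of $M$. It contains every resource of $\cF_2$ chosen so far. For each $X$, at most $\eta^{16}n$ footprints meet the resources of $M$. They form a test which does not depend on the random choice of $\cF_2$, and $|Z_0|\le n^{o(1)}$. So we may assume that $Z$ is $\zeta$-light.

\item[Phase 3.] By~\eqref{eq:count}, at least $e_3-h=z_3$ available colours lie outside $R^*$. Place $z_3$ of them on slots in $U_3$. Exactly $h\le0.6\rho D$ edges remain. Embed the rest of $U_3$ using $\cF_3$ and $\zeta=10^{-3}$. Let $Z$ consist of $A$, $Z_0$, the resources of $M$, the large colours outside $C_L$, and the colour removed from $R^*$, if any. It contains every resource of $\cF_3$ chosen so far, apart from the unused colours of $R^*$. For each $X$, only $O(\Delta an)$ footprints meet $Z$. Apart from one colour, $Z$ and $W_3$ were fixed before $R$ was chosen. By McDiarmid's inequality for $R$, we may assume that these footprints have weight $O(\Delta an/\eta)$. Thus $Z$ is $\zeta$-light.
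\end{description}

Only Phase 3 uses colours of $R^*$, and it uses at most $h$ of them. Choose a set $R'$ of $h$ unused colours of $R^*$, and set the sockets accordingly. This gives a rainbow copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:lower}, only the upper bound is needed. Isolated vertices can be ignored. For disconnected graphs we use an argument of Gilboa and Hefetz~\cite{GH}.

Let $F$ be the disjoint union of graphs $F_1$ and $F_2$, and let $\tilde F$ be obtained by identifying a vertex of $F_1$ with a vertex of $F_2$. Take more than $\binom{e(F)}{e(F_1)}$ disjoint copies of a graph which forces $\tilde F$, and colour their union properly. In the $i$th copy choose a rainbow $\tilde F$, and let $A_i$ and $B_i$ be the disjoint colour sets of its two parts. By Bollob\'as's theorem on set pairs~\cite{Bollobas}, $A_i\cap B_j=\emptyset$ for some $i\ne j$. This gives a rainbow copy of $F$. Hence $AR_d(F)\le AR_d(\tilde F)$.

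Now join the components of $H$ in a chain by such identifications, using each vertex at most once. The result is connected, has $m$ edges, and has maximum degree at most $2\Delta(H)$. Theorem~\ref{thm:host} applies to it if $c_0=c_1/2$.
\end{proof}

\section{Graphs of larger degree}\label{sec:dense}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $v=v(H)$. Let $G$ have maximum degree $D<c_2m^2/(v\log m)$, where $c_2$ is small. We show that $G$ does not force $H$. By~\eqref{eq:lower} we may assume that $D\ge m-1$, and hence that $m\ge10^4v$.

Give each edge of $G$ an independent uniform colour from a set of size $q=200D$. Then give a new colour of its own to every edge which has the same colour as an adjacent edge. The result is proper.

Fix a copy of $H$, and two disjoint sets $E_1,E_2$ of $h=\lfloor m/2\rfloor$ of its edges. In the first colouring, $E_1$ has fewer than $h/2$ colours with probability at most $2^h(h/q)^{h/2}\le2^{-h}$. Otherwise expose $E_2$ edge by edge. While fewer than $h/4$ colours are shared by $E_1$ and $E_2$, each edge creates a new shared colour with probability at least $h/(4q)$. So at least $k=\lceil h^2/(8q)\rceil$ colours are shared, except with probability $\exp(-\Omega(m^2/D))$.

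If the copy ends up rainbow, then each shared colour has a monochromatic \emph{witness}. This is a pair in $E_1\times E_2$ which is either adjacent, or accompanied by a third edge adjacent to one of its members. The expected number of monochromatic witnesses is at most $2hv/q+4Dh^2/q^2\le k/6$. Witnesses of different colours are edge-disjoint, so $k$ of them occur with probability at most $(k/6)^k/k!\le2^{-k}$.

Thus the copy ends up rainbow with probability $\exp(-\Omega(m^2/D))$. This event depends only on the edges which meet the copy. As $H$ is connected, it is mutually independent of all but at most $v^2(D+1)^v=m^{O(v)}$ of the other such events. If $c_2$ is small enough, the Lov\'asz Local Lemma gives a proper colouring with no rainbow copy of $H$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The degree threshold.} For connected regular graphs with $m$ edges, \eqref{eq:lower} is attained up to degree $c_0\log m/\log\log m$, and it is not attained from degree $(2/c_2)\log m$ onwards. We expect the transition to occur at order $\log m$. Our argument loses a factor $\log\log m$ because it uses palettes of density $(\log m)^{-O(1)}$, and a vertex must find all its edges in one palette.

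\bigskip

\noindent\textbf{Short cycles.} Our proof applies only to very long cycles, and $C_4$ is a true exception~\cite{GH}. Is it the only one?

\bigskip

\noindent\textbf{Graphs with large degrees.} The absorber needs many vertices with disjoint neighbourhoods, so it gives nothing for graphs such as $K_{s,t}$. The questions of~\cite{GH} on complete bipartite graphs, and on the computability of $AR_d$ for arbitrary graphs, are not answered here. A natural next step is to decide whether every large graph with $m$ edges, bounded degeneracy and maximum degree $o(m)$ attains~\eqref{eq:lower}.

\end{document}
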